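\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=3.6cm,bottom=3.6cm]{geometry}
\usepackage{hyperref}

\title[A Sylow theorem for lattices]{A Sylow theorem for lattices and simplicity of $p$-commensurators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\LL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Theorem-intro}{Theorem}
\newtheorem{Corollary-intro}[Theorem-intro]{Corollary}

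\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\begin{abstract}
Lubotzky, Mozes and Zimmer asked whether the commensurator of a cocompact lattice in the automorphism group of the $d$-regular tree is simple up to index two. Le Boudec recently showed that it has an infinite abelian quotient. We prove that virtual simplicity does hold one prime at a time: for every prime $p \geq d$, the commensurator of the standard lattice with respect to its pro-$p$ topology is dense and virtually simple.

This rests on a Sylow theorem for cocompact lattices, which yields a general normal subgroup theorem. Let $G$ be a non-discrete, compactly generated, simple, totally disconnected locally compact group. For all but finitely many primes $p$, every dense subgroup of $G$ that contains and $p$-commensurates a cocompact lattice is just infinite. In particular an irreducible cocompact lattice of $G \times H$ that embeds in $G$ is just infinite as soon as $H$ is locally pro-$p$, with no assumption on the normal subgroups of $H$.
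\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $p$-commensurator of a cocompact tree lattice}

Fix $d \geq 3$, let $T_d$ be the $d$-regular tree, and let $\Aut(T_d)^+$ be the simple group of its type preserving automorphisms \cite{Tits}. We write $F$ for the fundamental group of the graph with two vertices joined by $d$ edges. It is a cocompact lattice of $\Aut(T_d)$, and every cocompact lattice has a conjugate commensurable with it \cite{Leighton,BK}. Its commensurator $C_d$ in $\Aut(T_d)$ behaves in several ways like the group of rational points of a simple algebraic group. It is dense \cite{BK}, it is superrigid \cite{LMZ}, and the congruence subgroup property holds \cite{Mozes}.

With the Margulis--Platonov conjecture in mind, Lubotzky, Mozes and Zimmer asked whether $C_d^+ = C_d \cap \Aut(T_d)^+$ is simple \cite{LMZ}. By their work and that of Caprace \cite{Caprace}, the group $C_d$ has a smallest non-trivial normal subgroup $M_d$, which is simple and contains $F$. Le Boudec answered the question negatively \cite{LB}. By counting composition factors he constructed a homomorphism from $C_d$ onto a free abelian group of infinite rank. This is a lower bound for $C_d/M_d$. The problem of bounding such quotients from above is left open in \cite{LB}.

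We solve this problem for the commensurator taken at a single prime.

\begin{Definition}
Let $p$ be a prime. A subgroup of a group $\Gamma$ is \textbf{$p$-open} if it contains a normal subgroup of $\Gamma$ whose index is a finite power of $p$. Two subgroups of a group $G$ are \textbf{$p$-commensurable} if their intersection is $p$-open in both. The \textbf{$p$-commensurator} $\Comm_{G,p}(\Gamma)$ of a subgroup $\Gamma \leq G$ is the group of all $g \in G$ such that $g \Gamma g^{-1}$ is $p$-commensurable with $\Gamma$.
\end{Definition}

Let $C_{d,p} \leq C_d$ be the $p$-commensurator of $F$ in $\Aut(T_d)$.

\begin{Theorem-intro} \label{thm-tree}
Let $d \geq 3$ and let $p \geq d$ be a prime. Then $C_{d,p}$ is dense in $\Aut(T_d)$ and is virtually simple. More precisely, the normal closure of $F$ in $C_{d,p}$ is simple and has finite index. If $p > d \geq 4$, this index is $4$.
\end{Theorem-intro}

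When $p>d\geq 4$, the simple subgroup is cut out by the type and by an explicit sign character (Proposition \ref{prop-index}). Density and virtual simplicity also hold inside the Burger--Mozes universal groups, where every prime occurs (Theorem \ref{thm-universal}).

The \emph{abstract} $p$-commensurator of a free group was considered by Bou-Rabee and Young \cite{BRY}, and was shown to be virtually simple by Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite[Theorem C]{BELRVW}. That result, like the description of the quotients of $\Comm(F)$ in \cite{LB}, relies on the abundance of automorphisms of free groups. These are not available in $\Aut(T_d)$, where a cocompact lattice has finite index in its normalizer. Our proof uses this finiteness instead.

\subsection{Lattices in simple locally compact groups}

The finiteness of the index in Theorem \ref{thm-tree} is an instance of a general fact. We abbreviate totally disconnected locally compact to tdlc. The \textbf{local prime content} $\pi(G)$ of a tdlc group $G$ is the set of primes that divide the order of every compact open subgroup. If $G$ is compactly generated and has no non-trivial compact normal subgroup, then $G$ acts faithfully and transitively, with compact open stabilizers, on a connected graph of finite degree. The primes in $\pi(G)$ are at most this degree, so $\pi(G)$ is finite. For $\Aut(T_d)$ it consists of the primes smaller than $d$.

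An infinite group is \textbf{just infinite} if all its proper quotients are finite. It is \textbf{hereditarily just infinite} if all its finite index subgroups are just infinite.

\begin{Theorem-intro} \label{thm-nst}
Let $G$ be a non-discrete, compactly generated, topologically simple tdlc group, let $\Gamma$ be a cocompact lattice of $G$, and let $p \notin \pi(G)$. Then every dense subgroup $C$ of $G$ with $\Gamma \leq C \leq \Comm_{G,p}(\Gamma)$ is hereditarily just infinite.
\end{Theorem-intro}

The normal subgroup theorem of Bader and Shalom \cite{BS} says that an irreducible cocompact lattice in a product $G \times H$ of non-discrete compactly generated tdlc groups is just infinite, provided all proper quotients of \emph{both} factors are compact. Creutz and Shalom \cite{CS} weakened the condition on $H$ to the absence of infinite discrete quotients. Theorem \ref{thm-nst} replaces it with a purely local condition.

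\begin{Corollary-intro} \label{cor-product}
Let $G$ and $p$ be as in Theorem \ref{thm-nst}, and let $H$ be any locally compact group with an open pro-$p$ subgroup. Let $L \leq G \times H$ be a cocompact lattice with dense projections, whose projection to $G$ is injective. Then $L$ is hereditarily just infinite, and every open subgroup of $H$ has finite index in its normalizer.
\end{Corollary-intro}

The theorem of Le Boudec shows that Theorem \ref{thm-nst} is false for the full commensurator, and that Corollary \ref{cor-product} is false for an arbitrary tdlc group $H$.

\subsection{Approach and outline}

Sections \ref{sec-abstract} and \ref{sec-lattices} establish the following Sylow theorem, in which lattices play the part of $p$-subgroups.

\begin{Theorem-intro} \label{thm-sylow}
Let $G$ be a compactly generated tdlc group with no non-trivial compact normal subgroup, let $\Gamma$ be a cocompact lattice of $G$, and let $p \notin \pi(G)$. Let $C$ be any subgroup of $G$ containing $\Gamma$. Among the subgroups of $C$ that are $p$-commensurable with $\Gamma$, each one lies in a maximal one, and the maximal ones are conjugate in $C$.
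\end{Theorem-intro}

The proof is an induction on intersections, of the kind that is classical in finite group theory and underlies Alperin's fusion theorem \cite{Alperin}. Here the induction is on the $p$-adic valuation of the covolume. The statement is an analogue of Matsumoto's theorem on maximal pro-$p$ subgroups of semisimple $p$-adic groups \cite{Matsumoto}. It differs from Reid's local Sylow theory \cite{Reid}, which deals with pro-$p$ subgroups up to commensurability. A related notion of commensurability at a prime is studied in \cite{BRS}.

It is essential that $C$ is arbitrary in Theorem \ref{thm-sylow}. By the theorem of Creutz and Shalom \cite{CS}, a non-trivial normal subgroup in Theorem \ref{thm-nst} contains a lattice. We apply Theorem \ref{thm-sylow} inside that normal subgroup, and the Frattini argument shows that its index is finite.

Section \ref{sec-tree} proves Theorem \ref{thm-tree}. Given Theorem \ref{thm-nst}, it remains to show that $C_{d,p}$ is dense and that $F$ is trivial in all its finite quotients. Both facts come from graph automorphisms that permute parallel edges.

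We do not determine the quotient $C_d/M_d$ of the full commensurator, and the question from \cite{LB} whether it is virtually abelian remains open. Proposition \ref{prop-nilpotent} records what our method gives in that direction.

\section{$p$-commensurable subgroups} \label{sec-abstract}

\subsection{Preliminaries}

Throughout, $p$ is a prime.

\begin{Lemma} \label{lem-open}
Let $A$ be a $p$-open subgroup of a group $\Gamma$.
\begin{enumerate}
\item For every $\Delta \leq \Gamma$, the subgroup $A \cap \Delta$ is $p$-open in $\Delta$.
\item Every $p$-open subgroup of $A$ is $p$-open in $\Gamma$.
\item If $A \neq \Gamma$, then $N_\Gamma(A)/A$ is a non-trivial finite $p$-group.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A_0 \leq A$ be normal of $p$-power index in $\Gamma$. Then $\Delta/(A_0 \cap \Delta)$ embeds in $\Gamma/A_0$, which gives (1).

For (2), let $B$ be normal of $p$-power index in $A$. The subgroup $B \cap A_0$ has finitely many $\Gamma$-conjugates, and each is normal of $p$-power index in $A_0$. Their intersection is therefore normal of $p$-power index in $\Gamma$.

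Statement (3) holds because a proper subgroup of the finite $p$-group $\Gamma/A_0$ is properly contained in its normalizer.
\end{proof}

Parts (1) and (2) show that $p$-commensurability is an equivalence relation. In particular $\Comm_{G,p}(\Gamma)$ is a group, and it contains the normalizer of every subgroup $p$-commensurable with $\Gamma$.

\begin{Lemma} \label{lem-restrict}
Let $\Gamma, K \leq G$. If $g \in \Comm_{G,p}(\Gamma)$ normalizes $K$, then $g \in \Comm_{G,p}(\Gamma \cap K)$.
\end{Lemma}

\begin{proof}
We have $g(\Gamma \cap K)g^{-1} = g\Gamma g^{-1} \cap K$. By Lemma \ref{lem-open}(1), the subgroup $\Gamma \cap g \Gamma g^{-1} \cap K$ is $p$-open in $\Gamma \cap K$ and in $g \Gamma g^{-1} \cap K$.
\end{proof}

\begin{Notation}
For $\Gamma \leq C$, let $\LL(C,\Gamma)$ be the set of subgroups of $C$ that are $p$-commensurable with $\Gamma$, ordered by inclusion. It is closed under finite intersections.
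\end{Notation}

\subsection{A conjugacy criterion}

\begin{Proposition} \label{prop-sylow}
Let $\Gamma \leq C$ be groups and $\LL = \LL(C,\Gamma)$. Assume that:
\begin{enumerate}
\item[(a)] $N_C(A)/A$ is finite for every $A \in \LL$;
\item[(b)] there is a function $h \colon \LL \to \Z_{\geq 0}$ such that $h(B) < h(A)$ whenever $A \subsetneq B$.
\end{enumerate}
Then every element of $\LL$ lies in a maximal element, and any two maximal elements are conjugate in $C$.
\end{Proposition}

\begin{proof}
By (b) there is no infinite ascending chain in $\LL$, which gives the first claim.

Let $\Delta_1,\Delta_2$ be maximal, and put $A = \Delta_1 \cap \Delta_2$. We use induction on $h(A)$. If $A$ equals $\Delta_1$ or $\Delta_2$, then $\Delta_1 = \Delta_2$ by maximality. Otherwise set $B_i = N_{\Delta_i}(A)$. By Lemma \ref{lem-open}(3), the groups $B_1/A$ and $B_2/A$ are non-trivial $p$-subgroups of the finite group $N_C(A)/A$. Sylow's theorem provides a Sylow $p$-subgroup $S/A$ of $N_C(A)/A$ and an element $x \in N_C(A)$ such that
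\[ B_1 \leq S \quad \text{and} \quad x B_2 x^{-1} \leq S. \]
Since $A$ is $p$-open in $S$, we have $S \in \LL$. Choose a maximal $\Delta \in \LL$ containing $S$. Conjugation by $x$ fixes $A$, so it preserves $\LL$. Hence $x \Delta_2 x^{-1}$ is a maximal element of $\LL$. Now
\[ \Delta_1 \cap \Delta \supseteq B_1 \supsetneq A \quad \text{and} \quad \Delta \cap x \Delta_2 x^{-1} \supseteq x B_2 x^{-1} \supsetneq A. \]
So $h$ takes a value smaller than $h(A)$ on both intersections. By induction, $\Delta$ is conjugate in $C$ to $\Delta_1$ and to $x \Delta_2 x^{-1}$.
\end{proof}

\begin{Remark}
For ordinary commensurability the argument fails at the first step, since $A$ may be its own normalizer in $\Delta_i$. This is what happens for the elements constructed in \cite[\S 4.2]{LB}, which involve the point stabilizer of a symmetric group.
\end{Remark}

\section{Cocompact lattices in tdlc groups} \label{sec-lattices}

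In this section $G$ is a compactly generated tdlc group with no non-trivial compact normal subgroup, and $p \notin \pi(G)$. We fix a compact open subgroup $U$ of $G$ whose order is prime to $p$. The action of $G$ on $G/U$ is faithful. A cocompact lattice of $G$ is finitely generated, and acts on $G/U$ with finitely many orbits and finite stabilizers.

\subsection{Proof of Theorem \ref{thm-sylow}}

The first lemma is standard; see for instance \cite[Proposition 2.6]{LBR}.

\begin{Lemma} \label{lem-normalizer}
Every cocompact lattice $A$ of $G$ has finite index in $N_G(A)$.
\end{Lemma}

\begin{proof}
Since $A$ is discrete and finitely generated, its centralizer $Z$ is open in $N_G(A)$. Let $Y \subseteq G/U$ be a finite set that meets every $A$-orbit. The pointwise stabilizer of $Y$ in $Z$ is open in $N_G(A)$, and it acts trivially on $G/U$. So $N_G(A)$ is discrete. As $A$ is cocompact, the index is finite.
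\end{proof}

Normalize the Haar measure so that $U$ has measure one. The covolume of a cocompact lattice $\Delta$ is then the positive rational number
\[ \vol(\Delta) = \sum_{y \in \Delta \backslash G/U} \frac{1}{|\Delta_y|}, \]
where $\Delta_y$ is the stabilizer of a point of the orbit $y$. It is invariant under conjugation, and $\vol(A) = (\Delta : A) \vol(\Delta)$ when $A$ has finite index in $\Delta$. Let $v_p$ denote the $p$-adic valuation.

\begin{Lemma} \label{lem-integral}
Every cocompact lattice $\Delta$ of $G$ satisfies $v_p(\vol(\Delta)) \geq 0$. If equality holds, then $\Delta$ is maximal in $\LL(G,\Delta)$.
\end{Lemma}

\begin{proof}
Each $\Delta_y$ is a finite subgroup of a conjugate of $U$, so its order is prime to $p$. This gives the inequality. If $\Delta \subsetneq \Delta'$ are $p$-commensurable, then $(\Delta' : \Delta)$ is a non-trivial power of $p$, so $v_p(\vol(\Delta')) < v_p(\vol(\Delta))$. This gives the second claim.
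\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sylow}]
The elements of $\LL(C,\Gamma)$ are commensurable with $\Gamma$, so they are cocompact lattices of $G$. Condition (a) of Proposition \ref{prop-sylow} holds by Lemma \ref{lem-normalizer}. Condition (b) holds with $h = v_p \circ \vol$, by Lemma \ref{lem-integral} and its proof.
\end{proof}

\subsection{Normal subgroups}

The next statement needs neither simplicity of $G$ nor density of $C$.

\begin{Theorem} \label{thm-frattini}
Let $\Gamma$ be a cocompact lattice of $G$ and let $\Gamma \leq C \leq \Comm_{G,p}(\Gamma)$. Let $K$ be a normal subgroup of $C$ that contains a finite index subgroup of $\Gamma$. Then
\[ C = K \, N_C(\Delta) \]
for every maximal element $\Delta$ of $\LL(K, \Gamma \cap K)$. In particular $K$ has finite index in $C$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem-restrict}, the group $C$ acts by conjugation on $\LL(K,\Gamma \cap K)$, and hence on the set of its maximal elements. Apply Theorem \ref{thm-sylow} to the cocompact lattice $\Gamma \cap K$ and the group $K$. It shows that this set is non-empty and that $K$ acts transitively on it. Therefore $C = K N_C(\Delta)$. Since $\Delta \leq K$, the group $C/K$ is a quotient of $N_C(\Delta)/\Delta$, which is finite by Lemma \ref{lem-normalizer}.
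\end{proof}

We combine this with the following special case of \cite[Theorem 1.1]{CS}.

\begin{Theorem}[Creutz--Shalom] \label{thm-CS}
Let $\Gamma$ be a cocompact lattice in a non-discrete, compactly generated, topologically simple tdlc group. Let $C$ be a dense subgroup that contains and commensurates $\Gamma$. Then every infinite normal subgroup of $C$ contains a finite index subgroup of $\Gamma$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm-nst}]
The group $G$ is not compact, since a topologically simple profinite group is finite. So $G$ has no non-trivial compact normal subgroup. A non-trivial normal subgroup of $C$ is dense in $G$, hence infinite. By Theorems \ref{thm-CS} and \ref{thm-frattini} it has finite index. Thus $C$ is just infinite.

Let $C'$ have finite index in $C$. Its closure has finite index in $G$, so $C'$ is dense. By Lemma \ref{lem-restrict} we have $\Gamma \cap C' \leq C' \leq \Comm_{G,p}(\Gamma \cap C')$. So the previous paragraph applies to $C'$.
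\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-product}]
For an open subgroup $O$ of $H$, let $L_O$ be the projection to $G$ of $L \cap (G \times O)$. Let $V$ be an open pro-$p$ subgroup of $H$. Then $\Gamma = L_V$ is a cocompact lattice of $G$. Any two open pro-$p$ subgroups $V,V'$ are $p$-commensurable, so $L_V$ and $L_{V'}$ are $p$-commensurable as well. Hence $\Gamma \leq L_H \leq \Comm_{G,p}(\Gamma)$, and Theorem \ref{thm-nst} applies to $L_H \simeq L$.

Now let $O$ be an open subgroup of $H$, and choose $V \leq O$. Theorem \ref{thm-frattini}, with $C = L_{N_H(O)}$ and $K = L_O$, shows that $C/K$ is finite. Since $L$ embeds in $G$ and has dense projection to $H$, we have $C/K \simeq N_H(O)/O$.
\end{proof}

\section{The $p$-commensurator of a cocompact tree lattice} \label{sec-tree}

\subsection{Preliminaries} \label{subsec-prelim}

We use the model of $T_d$ from \cite{LMZ,LB}. Let
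\[ W = \langle a_1, \dots, a_d \mid a_1^2, \dots, a_d^2 \rangle . \]
The vertices of $T_d$ are the elements of $W$, and $v$ is joined to $v a_i$ by an edge of color $i$. The group $W$ acts by left multiplication, and $v_0$ denotes the identity vertex. The lattice $F$ is the subgroup of words of even length. For each $j$, the elements $a_j a_i$ with $i \neq j$ form a free basis of $F$.

For $g \in \Aut(T_d)$, let $\sigma(g,v) \in \Sym(d)$ be the permutation of colors induced by $g$ at the vertex $v$. Then
\begin{equation} \label{eq-cocycle}
\sigma(gh,v) = \sigma(g,hv)\, \sigma(h,v),
\end{equation}
and the elements of $W$ are those for which all these permutations are trivial. It follows that
\begin{equation} \label{eq-periodic}
\sigma(g, \gamma v) = \sigma(g,v) \quad \text{for all } \gamma \in W \cap g^{-1} W g .
\end{equation}
We identify $s \in \Sym(d)$ with the automorphism that fixes $v_0$ and induces $s$ at every vertex. The group $W \rtimes \Sym(d)$ normalizes $F$.

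Fix a transitive subgroup $D \leq \Sym(d)$ that is generated by its point stabilizers $D_1, \dots, D_d$. Let
\[ G = U(D) = \{ g \in \Aut(T_d) : \sigma(g,v) \in D \text{ for all } v \} \]
be the associated universal group, and let $G^+$ be its type preserving subgroup. The group $G^+$ is non-discrete, compactly generated and simple \cite[Proposition 3.2.1]{BM}. The pointwise stabilizer of an edge is built from copies of $D_1$ by direct products and iterated wreath products. So $\pi(G^+)$ is the set of primes dividing $|D_1|$. For $D = \Sym(d)$ we have $G = \Aut(T_d)$.

We write $C = \Comm_{G,p}(F)$ and $C^+ = C \cap G^+$. Note that $W \rtimes D \leq C$. Until \S \ref{subsec-proof} the prime $p$ is arbitrary.

For a finite index subgroup $A \leq F$, the quotient $X_A = A \backslash T_d$ is a finite bipartite colored graph, based at the image $x_0$ of $v_0$. Reading colors along loops identifies $\pi_1(X_A,x_0)$ with $A$. The normalizer of $A$ in $\Aut(T_d)$ consists of the lifts of the automorphisms of $X_A$, which need not preserve colors.

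\begin{Definition}
A \textbf{$k$-bundle} of $X_A$ is a set $\beta$ of $d-1$ edges that have the same two endpoints and carry the colors other than $k$. For $s \in D_k$, consider the automorphism of $X_A$ that permutes the edges of $\beta$ according to $s$, and fixes all vertices and all other edges. Its lift fixing $v_0$ is the \textbf{twist} $f_{\beta,s}$.
\end{Definition}

We have $\sigma(f_{\beta,s},v) = s$ if $v$ lies over an endpoint of $\beta$, and $\sigma(f_{\beta,s},v) = 1$ otherwise. So $f_{\beta,s}$ lies in $N_G(A)$, and it lies in $C$ when $A$ is $p$-open.

For a color $k$, put $W_k = \langle a_i : i \neq k \rangle$ and $F_k = F \cap W_k$. For any $j \neq k$ we have $F = F_k \ast \langle a_j a_k \rangle$. If $F_k \leq A$, then $X_A$ has a $k$-bundle at $x_0$, and the set of vertices over its endpoints is $A \cup A a_j$.

Let $A_k$ be the kernel of the homomorphism $F \to \Z/p\Z$ that is trivial on $F_k$ and sends $a_j a_k$ to $1$. The graph $X_{A_k}$ is a necklace, in which $p$ bundles alternate cyclically with $p$ edges of color $k$. The deck group $F/A_k$ rotates it.

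\subsection{Density}

\begin{Proposition} \label{prop-dense}
The group $C$ is dense in $G$.
\end{Proposition}

\begin{proof}
Fix $k$ and $s \in D_k$. The group $F$ is residually a finite $p$-group and $F_k$ is a retract of it. So $F_k$ is closed in the pro-$p$ topology. Hence for each $n$ there is a $p$-open subgroup $A \geq F_k$ all of whose elements of length at most $n+1$ lie in $F_k$. The sets $A \cup A a_j$ and $W_k$ then agree on the ball $B_n$ of radius $n$ around $v_0$.

As $n \to \infty$, the twists by $s$ along the $k$-bundle at $x_0$ therefore converge. Their limit fixes $v_0$, induces $s$ at the vertices of $W_k$, and induces $1$ elsewhere. Conjugating by $W$, we find for each vertex $v$ an element $f_{v,k,s} \in \overline{C}$ that fixes $v$, induces $s$ at the vertices of $v W_k$, and induces $1$ elsewhere.

We show by induction on $n \geq 1$ that the stabilizers of $v_0$ in $\overline{C}$ and in $G$ induce the same group on $B_n$. For $n=1$ this holds because $D \leq C$. Suppose $g \in G$ fixes $B_n$ pointwise. For $v$ at distance $n$ from $v_0$, let $k(v)$ be the color of the edge from $v$ towards $v_0$. Then $s_v = \sigma(g,v)$ lies in $D_{k(v)}$. The set $v W_{k(v)}$ meets $B_n$ only in $v$. So $f_{v,k(v),s_v}$ fixes $B_n$ pointwise, induces $s_v$ at $v$, and induces $1$ at the other vertices of $B_n$. The product of these elements over all $v$ agrees with $g$ on $B_{n+1}$. This completes the induction.

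Thus $\overline{C}$ contains the stabilizer of $v_0$ in $G$. It also contains the vertex transitive group $W$, so $\overline{C} = G$.
\end{proof}

\subsection{Finite quotients}

The next result is the counterpart for $C$ of \cite[Proposition 5.1]{LMZ}.

\begin{Proposition} \label{prop-finite-quotients}
Every finite index normal subgroup $K$ of $C$ contains $F$.
\end{Proposition}

\begin{proof}
Let $\rho \colon C \to C/K$ be the quotient map, and let $q \geq |C/K|$ be a power of $p$. Fix distinct colors $k$ and $i$, and an element $s \in D_k$. We claim that $a_i a_{s(i)} \in K$.

Choose two distinct bundles $\beta, \beta'$ of the necklace $X_{A_k}$, and an edge $e \in \beta'$. Counting the signed crossings of $e$ defines a homomorphism from $A_k$ onto $\Z/q\Z$. Its kernel $A$ is $p$-open in $F$. The graph $X_A$ consists of $q$ copies of $X_{A_k} \setminus \{e\}$, joined cyclically by the lifts of $e$. The bundle $\beta$ lifts to $q$ bundles $\beta_1, \dots, \beta_q$.

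For $0 \leq m \leq q$, let $Y_m$ be obtained from $X_A$ by deleting the edges of $\beta_1, \dots, \beta_m$. Since $\beta'$ has at least two edges, the necklace stays connected after deleting $e$ and the edges of $\beta$. So every $Y_m$ is connected. Put $E_m = \pi_1(Y_m,x_0) \leq A$. The chain
\[ \rho(E_0) \geq \rho(E_1) \geq \dots \geq \rho(E_q) \]
consists of $q+1$ subgroups of a group of order at most $q$. Hence $\rho(E_{m-1}) = \rho(E_m)$ for some $m \geq 1$.

The twist $f = f_{\beta_m,s} \in C$ centralizes $E_m$, because it lifts an automorphism that is the identity on $Y_m$. So $\rho(f)$ centralizes $\rho(E_{m-1})$. Choose a loop at $x_0$ that crosses the edge of color $i$ of $\beta_m$ exactly once and otherwise stays in $Y_m$. It represents an element $w = u a_i u'$ of $E_{m-1}$, where $u,u' \in W$ are read before and after the crossing. We have $f w f^{-1} = u a_{s(i)} u'$. Therefore $K$ contains
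\[ w \, (f w f^{-1})^{-1} = u \, a_i a_{s(i)} \, u^{-1}. \]
As $u \in C$, the claim follows.

Declare two colors $i,j$ equivalent if $a_i a_j \in K$. This is an equivalence relation, and by the claim each $D_k$ preserves every class. The subgroups $D_k$ generate the transitive group $D$, so there is only one class. Hence $F \leq K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-tree}} \label{subsec-proof}

Let $M$ be the normal closure of $F$ in $C$. Since $C = C^+ W$ and $W$ normalizes $F$, it is also the normal closure of $F$ in $C^+$.

\begin{Theorem} \label{thm-universal}
Let $D \leq \Sym(d)$ be transitive and generated by its point stabilizers, and let $p$ be a prime that does not divide $|D_1|$. Then $C = \Comm_{U(D),p}(F)$ is dense in $U(D)$, and $M$ is a simple subgroup of finite index in $C$.
\end{Theorem}

\begin{proof}
Density is Proposition \ref{prop-dense}. So $C^+$ is dense in $G^+$. Since $p \notin \pi(G^+)$, Theorem \ref{thm-nst} shows that $C^+$ is hereditarily just infinite. Hence $M$ has finite index in $C$, and so does every non-trivial normal subgroup $K$ of $M$. By Proposition \ref{prop-finite-quotients}, the normal core of $K$ in $C$ contains $F$. It therefore contains $M$, and $K = M$.
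\end{proof}

Every prime occurs in this theorem. Odd primes occur for $D = \Sym(3)$, and $p=2$ occurs for the Frobenius group of order $21$ acting on $7$ points.

From now on $D = \Sym(d)$, so that $G = \Aut(T_d)$ and $C = C_{d,p}$. The hypothesis of Theorem \ref{thm-universal} becomes $p \geq d$. To finish the proof of Theorem \ref{thm-tree}, it remains to compute the index of $M$. The graph $X_F$ has $2 \cdot d!$ automorphisms, so
\[ N_G(F) = W \rtimes \Sym(d) \quad \text{and} \quad N_{G^+}(F) = F \rtimes \Sym(d). \]

\begin{Lemma} \label{lem-alt}
If $d \geq 4$, then $\Alt(d) \leq M$ for every prime $p$. If $p = 2$, then $\Sym(d) \leq M$ for every $d \geq 3$.
\end{Lemma}

\begin{proof}
In the automorphism group of the necklace $X_{A_d}$, the permutations of the $p$ bundles and the deck group generate a wreath product $\Sym(d-1) \wr \Z/p\Z$. Its lift to $T_d$ lies in $C$ and contains $F$. This gives a homomorphism $\Sym(d-1) \wr \Z/p\Z \to C/M$ that is trivial on $\Z/p\Z$.

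Its restrictions to the $p$ coordinate copies of $\Sym(d-1)$ are thus all equal to one homomorphism $\varphi$. Distinct copies commute, so $\varphi$ has abelian image and factors through the sign. An element $s \in \Sym(d-1) \leq \Sym(d)$ acts on the necklace as the diagonal element $(s, \dots, s)$. Its image in $C/M$ is therefore $\varphi(s)^p$. So $M$ contains a $3$-cycle if $d \geq 4$, and a transposition if $p=2$. The lemma follows since $M \cap \Sym(d)$ is normal in $\Sym(d)$.
\end{proof}

\begin{Lemma} \label{lem-maximal}
Let $p > d$, and let $A \leq F$ have finite index prime to $p$. Then every conjugate $\Delta$ of $A$ in $G$ is maximal in $\LL(G,\Delta)$.
\end{Lemma}

\begin{proof}
The stabilizer $U$ of $v_0$ in $G$ has order prime to $p$. With this choice of $U$ we have $\vol(\Delta) = 2 (F:A)$, which is prime to $p$. Apply Lemma \ref{lem-integral}.
\end{proof}

Suppose $p$ is odd. Given $g \in C^+$, choose a $p$-open subgroup $A$ of $F$ contained in $g^{-1} F g$. View $F$ as the set of vertices at even distance from $v_0$, and set
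\[ \varepsilon(g) = \prod_{v \in A \backslash F} \sgn \sigma(g,v). \]
The factors are well defined by \eqref{eq-periodic}. Passing to a smaller $A$ raises the product to an odd power, so $\varepsilon(g)$ does not depend on $A$.

\begin{Proposition} \label{prop-index}
Let $p > d$. Then $\varepsilon \colon C^+ \to \{\pm 1\}$ is a surjective homomorphism that is trivial on $M$, and $C^+/M$ is a quotient of $\Sym(d)$. If $d \geq 4$, then $M = \ker \varepsilon$, and $M$ has index $4$ in $C$.
\end{Proposition}

\begin{proof}
Let $g,h \in C^+$ and put $A = F \cap h^{-1} F h \cap (gh)^{-1} F gh$. We may compute $\varepsilon(h)$ and $\varepsilon(gh)$ with $A$, and $\varepsilon(g)$ with $hAh^{-1}$. As $h$ preserves the type of vertices, it induces a bijection $A \backslash F \to hAh^{-1} \backslash F$. So \eqref{eq-cocycle} gives $\varepsilon(gh) = \varepsilon(g) \varepsilon(h)$. The homomorphism $\varepsilon$ is trivial on $F$, hence on $M$, and it restricts to the sign on $\Sym(d)$.

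By Lemma \ref{lem-maximal}, the lattice $F$ is maximal in $\LL(M,F)$. Theorem \ref{thm-frattini} then gives $C^+ = M \, N_{G^+}(F) = M \, \Sym(d)$. If $d \geq 4$, Lemma \ref{lem-alt} shows that $C^+/M$ has order at most two, and so $M = \ker \varepsilon$.
\end{proof}

This completes the proof of Theorem \ref{thm-tree}.

\subsection{Consequences}

We first record the analogue for $C_{d,p}$ of the congruence subgroup theorem of Mozes \cite{Mozes}. Let $C_{d,p} /\!\!/ F$ be the closure of the image of $C_{d,p}$ in the symmetric group of $C_{d,p}/F$. The closure of $F$ in it is a compact open subgroup.

\begin{Proposition} \label{prop-csp}
For every prime $p$, the closure of $F$ in $C_{d,p} /\!\!/ F$ is the free pro-$p$ group of rank $d-1$.
\end{Proposition}

\begin{proof}
This closure is the quotient of the pro-$p$ completion $\mathbf{F}$ of $F$ by a normal subgroup $J$, namely the intersection of the closures of the subgroups $F \cap g^{-1} F g$ for $g \in C_{d,p}$. Let $A \geq F_d$ be $p$-open in $F$, and let $f$ be a twist by some $s \neq 1$ along the $d$-bundle at $x_0$. By \eqref{eq-periodic}, every $\gamma \in F \cap f^{-1} F f$ satisfies $\sigma(f,\gamma v_0) = s$, so $\gamma \in A$. Hence $J$ lies in the closure of $F_d$. This closure is a proper free factor of $\mathbf{F}$, so it is malnormal \cite[Theorem 9.1.12]{RZ}. Thus $J$ is trivial.
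\end{proof}

So for $p \geq d$, the simple group $M$ is an irreducible cocompact lattice in the product of $\Aut(T_d)^+$ with a tdlc group that has an open free pro-$p$ subgroup.

We now return to the full commensurator $C_d$ and its smallest non-trivial normal subgroup $M_d$. It is not known whether $M_d$ contains every type preserving element in the kernel of the homomorphism of \cite{LB}. Theorem \ref{thm-sylow} proves this for the following elements.

\begin{Proposition} \label{prop-nilpotent}
Let $g \in C_d^+$. Suppose that $gAg^{-1} = B$ for finite index subgroups $A,B \leq F$ such that $F/\Core_F(A)$ and $F/\Core_F(B)$ are nilpotent, and that $(F:A)$ is prime to $d!$. Then $g \in M_d$.
\end{Proposition}

\begin{proof}
Recall that $F \leq M_d$. Lemma \ref{lem-alt} with $p=2$ therefore shows that $N_{G^+}(F) \leq M_d$. The subgroups $A$ and $B$ have the same covolume, so they have the same index $n$ in $F$. We use induction on $n$. If $n=1$, then $g \in N_{G^+}(F)$.

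Otherwise let $p$ be a prime factor of $n$, so $p > d$. Let $A'$ be generated by $A$ and the preimage in $F$ of the Sylow $p$-subgroup of $F/\Core_F(A)$. Define $B'$ in the same way. By nilpotency, $A$ is $p$-open in $A'$ and $B$ is $p$-open in $B'$. Both $A'$ and $B'$ have index in $F$ equal to the prime-to-$p$ part of $n$.

The lattices $g A' g^{-1}$ and $B'$ thus belong to $\LL(M_d,B)$, and they are maximal by Lemma \ref{lem-maximal}. Theorem \ref{thm-sylow} provides $x \in M_d$ such that $(xg) A' (xg)^{-1} = B'$. The induction hypothesis applies to $xg$, $A'$ and $B'$. So $xg \in M_d$, and hence $g \in M_d$.
\end{proof}

\subsection{Further questions}

Propositions \ref{prop-dense} and \ref{prop-finite-quotients} hold for every prime. The restriction on $p$ in Theorem \ref{thm-universal} enters only through Lemma \ref{lem-integral}.

\begin{Question}
Is $C_{d,p}$ virtually simple when $p < d$?
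\end{Question}

The homomorphism of \cite{LB} vanishes on the commensurator of $F$ with respect to its pro-solvable topology. Proposition \ref{prop-sylow} does not extend to that setting, because Lemma \ref{lem-open}(3) fails for solvable groups.

\begin{Question}
Is the commensurator of $F$ in $\Aut(T_d)$ with respect to the pro-solvable topology virtually simple?
\end{Question}

\end{document}
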